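\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\twist}{\mathfrak{I}(\theta)}
\newcommand{\iot}{\iota(\theta)}
\newcommand{\lo}[1]{\lfloor #1\rfloor}
\newcommand{\hi}[1]{\lceil #1\rceil}

\begin{document}

\title[Intervals of twisted identities]{A short proof that intervals of twisted identities are balls or spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that an involutive automorphism $\theta$ of a Coxeter system flips no edge with an odd label in the Coxeter graph. Hultman proved that the Bruhat order on the twisted identities $\theta(w^{-1})w$ is then graded, and that its open intervals are PL spheres or $\Z$-acyclic. Abdallah, Hansson and Hultman later showed that the acyclic intervals are PL balls. We derive both results from textbook facts, by means of two lemmas on reflections and one explicit piecewise linear homeomorphism.
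\end{abstract}

\maketitle

\section{Introduction}

Fix a Coxeter system $(W,S)$ with length function $\ell$, and an automorphism $\theta$ of $W$ such that $\theta(S)=S$ and $\theta^2=\id$. The {\em twisted identities} and the {\em twisted involutions} form the sets
\[
\iot=\{\theta(w^{-1})w\mid w\in W\}\quad\subseteq\quad
\twist=\{w\in W\mid \theta(w)=w^{-1}\}.
\]
For $X\subseteq W$, write $\Br(X)$ for $X$ equipped with the Bruhat order. Interest in $\Br(\iot)$ and $\Br(\twist)$ goes back to the work of Richardson and Springer \cite{RS} on Borel orbits in symmetric varieties.

Open intervals are PL spheres both in $\Br(W)$, by Bj\"orner and Wachs \cite{BW}, and in $\Br(\twist)$, by Hultman \cite{H2}. The poset $\Br(\iot)$ was studied in \cite{H3}, whose terminology we adopt. Thus, $\theta$ has the {\em NOF (no odd flip) property} if the order of $s\theta(s)$ is even or infinite whenever $s\in S$ and $\theta(s)\neq s$. An interval $[u,v]$ of $\Br(\iot)$ is {\em full} if every twisted involution between $u$ and $v$ is a twisted identity. Twisted identities have even length, and we put $\rho=\ell/2$ on $\iot$. Assuming the NOF property, we prove the following.

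\begin{itemize}
\item For $u<v$ in $\Br(\iot)$, the open interval $(u,v)$ is a PL sphere if $[u,v]$ is full, and a PL ball otherwise. Its dimension is $\rho(v)-\rho(u)-2$. This is Theorem \ref{th:main}.
\item The poset $\Br(\iot)$ is graded with rank function $\rho$. This is Corollary \ref{co:graded}.
\end{itemize}

The statements are known; our contribution is the proof. With ``PL ball'' weakened to ``$\Z$-acyclic'', they are the main results of Hultman \cite[Theorems 4.6 and 4.12]{H3}. His argument uses a subword property for $\twist$, Springer's normal form \cite{springer}, the classification of finite Coxeter groups, the gradedness and sphericity of $\Br(\twist)$ \cite{H1,H2}, and three discrete Morse matchings. The version with balls is \cite[Conjecture 6.3]{H3}. Abdallah, Hansson and Hultman \cite{AHH} proved it by extending Reading's zipping technique \cite{reading}, with the help of theorems of Newman and Whitehead from PL topology.

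None of these tools is needed here. As in \cite{H3} and \cite{AHH}, we use a descent of $v$ to compare $(u,v)$ with an interval that has a smaller top element. The difference is that we write down the homeomorphism which makes the comparison. A single induction then treats $\Br(\iot)$ and $\Br(\twist)$ together, and both gradedness and the role of fullness can be read off from its conclusion.

Section \ref{se:prel} lists the standard facts on which we rely and describes certain double cosets. The homeomorphism is constructed in Section \ref{se:lifting} and applied to twisted identities in Section \ref{se:bruhat}. Two remarks make up Section \ref{se:comments}.

\section{Preliminaries}\label{se:prel}

\subsection{Posets and combinatorial topology}

Topological statements about a finite poset $P$ refer to its order complex $\Delta(P)$, the simplicial complex of chains in $P$. The empty poset counts as the PL sphere of dimension $-1$. We use three basic facts. The first two are in \cite[Chapter 2]{RoSa}. The third holds because a proper subcomplex of a $d$-sphere has no reduced homology in degree $d$.

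\begin{itemize}
\item[(T1)] The suspension of a PL $d$-ball ($d$-sphere) is a PL $(d+1)$-ball ($(d+1)$-sphere). The cone over either is a PL $(d+1)$-ball.
\item[(T2)] If a PL homeomorphism of polyhedra sends $p$ to $q$, then the links of $p$ and $q$ are PL homeomorphic.
\item[(T3)] No proper subcomplex of a simplicial $d$-sphere is a $d$-sphere.
\end{itemize}

Put $\R_+=[0,\infty)$, and let $C(P)$ be the polyhedron of all functions $P\to\R_+$ whose support is a chain. The link of the origin in $C(P)$ is $\Delta(P)$. In $C(P)\times\R$ it is the suspension of $\Delta(P)$, and in $C(P)\times\R_+$ it is the cone over $\Delta(P)$.

\subsection{Coxeter groups}

By a {\em descent} of $w\in W$ we mean an $s\in S$ with $ws<w$; if $sw<w$, we speak of a {\em left descent}. Besides the exchange property, we use the following facts, all found in \cite[Chapters 1, 2 and 4]{BB}.

\begin{itemize}
\item[(C1)] Bruhat intervals are finite. If $u<v$ and $\ell(v)=\ell(u)+1$, then $v=ut$ for a reflection $t$. Reflections have odd length.
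\item[(C2)] (Lifting property.) For $s\in S$, the maps $w\mapsto\min(w,ws)$ and $w\mapsto\max(w,ws)$ preserve the Bruhat order. So do their left-handed versions.
\item[(C3)] If $J\subseteq S$ consists of left descents of $w$, then $W_J=\langle J\rangle$ is finite, and its longest element $w_J$ satisfies $\ell(w_Jw)=\ell(w)-\ell(w_J)$.
\item[(C4)] The geometric representation of $W$, with simple roots $\alpha_s$, is faithful. Reflections correspond $W$-equivariantly to pairs $\pm\gamma$ of roots. The root $w\alpha_s$ is negative if and only if $ws<w$. If an element of $W_J$ makes a positive root negative, then the reflection in that root lies in $W_J$. In particular, $\alpha_s$ is the only positive root made negative by $s$.
\end{itemize}

We regard the elements of $W$ as linear maps. The linear involution $\Theta$ given by $\alpha_s\mapsto\alpha_{\theta(s)}$ permutes the positive roots, and $\Theta w\Theta=\theta(w)$. Hence $z\in\twist$ if and only if $(\Theta z)^2=\id$, and
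\begin{equation}\label{eq:conj}
v=\theta(w^{-1})w\quad\Longrightarrow\quad\Theta v=w^{-1}\Theta w.
\end{equation}
If $\theta(s)zs=z$, then $z\alpha_s=\pm\alpha_{\theta(s)}$. Therefore
\begin{equation}\label{eq:negate}
\theta(s)zs=z\ \text{ and }\ zs<z\quad\Longrightarrow\quad\Theta z\alpha_s=-\alpha_s.
\end{equation}

\subsection{Twisted involutions and double cosets}\label{se:cosets}

Fix $s\in S$, and partition $W$ into the double cosets $D=\{w,\,ws,\,\theta(s)w,\,\theta(s)ws\}$. Choose $w$ of minimal length in $D$. If $\ell(\theta(s)ws)=\ell(w)+2$, then $D$ has four elements, with $w$ at the bottom and $\theta(s)ws$ at the top, and we call $D$ a {\em diamond}. Otherwise $\theta(s)$ is a left descent of $ws$ but not of $w$. The exchange property then gives $\theta(s)ws=w$, so that $D=\{w,ws\}$.

For any $x\in W$, let $\lo{x}$ and $\hi{x}$ be the bottom and the top of the double coset of $x$. Each of the maps $x\mapsto\lo{x}$ and $x\mapsto\hi{x}$ is the composite of a right-handed and a left-handed map from (C2). Hence {\em both are order-preserving}.

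\begin{lemma}\label{le:cosets}
Let $D$ be the double coset of $x$.
\begin{enumerate}
\item[(i)] If $x\in\twist$, then $D\cap\twist=\{\lo{x},\hi{x}\}$.
\item[(ii)] If $x\in\iot$, then $D\cap\iot$ is $\{\lo{x},\hi{x}\}$ if $D$ is a diamond, and $\{\lo{x}\}$ otherwise.
\end{enumerate}
\begin{proof}
(i) The map $w\mapsto\theta(w^{-1})$ has fixed point set $\twist$, preserves length, and sends $D$ to itself. So it fixes $\lo{x}$ and $\hi{x}$. In a diamond, it interchanges the two remaining elements $\lo{x}s$ and $\theta(s)\lo{x}$.

(ii) For a diamond, use (i) and the fact that $\iot$ is closed under $w\mapsto\theta(s)ws$. If $D$ is not a diamond, then $\Theta\hi{x}$ negates a root by \eqref{eq:negate}. Since $\Theta$ negates no root, \eqref{eq:conj} shows that $\hi{x}\notin\iot$.
\end{proof}
\end{lemma}

In particular, a twisted identity with descent $s$ is the top of a diamond.

\section{Lifting partitions}\label{se:lifting}

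This section concerns posets only. The next definition expresses the lifting property of the special partial matchings of \cite{AH,AHH} in the form that suits us.

\begin{definition}
Let a poset be partitioned into {\em blocks}, each of which is a chain with one or two elements. Denote the least and greatest elements of the block of $x$ by $x^-$ and $x^+$. We have a {\em lifting partition} if $x\mapsto x^-$ and $x\mapsto x^+$ are order-preserving.
\end{definition}

We also write $B^-$ and $B^+$ for the least and greatest elements of a block $B$. If some element of $B$ is below some element of $B'$, then $B^-\leq B'^-$ and $B^+\leq B'^+$. This relation is therefore a partial order on the blocks.

If $B<B'$, then every element of $B$ is below every element of $B'$, except that $B^+$ and $B'^-$ may be incomparable. In that event we call the pair $B<B'$ {\em crossing}; both blocks then have two elements. Listing the elements of a finite set $X$ block by block, we obtain a criterion:

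\begin{itemize}
\item[$(*)$] $X$ is a chain if and only if the blocks that meet $X$ form a chain, and no crossing pair $B<B'$ which is consecutive in that chain has $B^+,B'^-\in X$.
\end{itemize}

Our homeomorphism is assembled from copies of the map $(a,b,m)\mapsto(a',b',m')$ given by
\begin{equation}\label{eq:move}
b'=\min(b,m),\qquad a'=a+b-b',\qquad m'=a+m-b'.
\end{equation}
This is a PL homeomorphism of $\R_+^3$, with inverse
\begin{equation}\label{eq:inverse}
a=\min(a',m'),\qquad b=a'+b'-a,\qquad m=m'+b'-a.
\end{equation}

The map \eqref{eq:move} is Lusztig's transition map in type $A_2$ \cite{lusztig}. The way we iterate it, passing $m$ from one block to the next, is that of the carrier in a box-ball system \cite{TM}. It amounts to a Pitman transform \cite{BBO}, and its use on weighted chains is modelled on the action of Littelmann's root operators on Lakshmibai--Seshadri paths \cite{littelmann}. The closest predecessors of the next proposition are the homotopy equivalences in \cite[Section 4]{H3} and the results of \cite[Section 6]{AHH}.

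\begin{proposition}\label{pr:homeo}
Let $P$ be a poset with finite intervals and a lifting partition. Suppose that $u<v$ lie in different blocks and that $v^-<v$. Then $(u,v)$ is PL homeomorphic to
\begin{enumerate}
\item[(a)] $(u^-,v^-)$, if $u^-<u$;
\item[(b)] the suspension of $(u^-,v^-)$, if $u<u^+$;
\item[(c)] the cone over $(u^-,v^-)$, if $u^-=u^+$.
\end{enumerate}
\begin{proof}
The interval $[u^-,v]$ is a union of blocks. Number them $B_0,\dots,B_{n+1}$ so that $B_i<B_j$ implies $i<j$. Then $u\in B_0$ and $B_{n+1}=\{v^-,v\}$.

It is convenient to give the endpoints of an interval infinite weight. Let $E$ and $E'$ consist of the functions $f$ and $f'$, respectively, on $[u^-,v]$ such that
\begin{align*}
f(u)=f(v)&=\infty, & f(u^-)&=0\ \text{ in case (a)},\\
f'(u^-)=f'(v^-)&=\infty, & f'(v)&=0,
\end{align*}
all other values being arbitrary in $\R_+$. With these other values as coordinates, $E$ and $E'$ are orthants. The functions whose support is a chain form $C((u,v))\subseteq E$ and $C((u^-,v^-))\subseteq E'$. We write $a_i,b_i$ for the values of $f$ at $B_i^-,B_i^+$, and $a_i',b_i'$ for those of $f'$.

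Given $f\in E$, we construct $f'\in E'$. Put $m_n=a_{n+1}$, and do the following for $i=n,\dots,1$. If $B_i$ has two elements, apply \eqref{eq:move} to $(a_i,b_i,m_i)$ and call the result $(a_i',b_i',m_{i-1})$. If $B_i$ has one element, let $f'=f$ there and put $m_{i-1}=m_i$. Finally, put
\begin{enumerate}
\item[(a)] $b_0'=m_0$ and $r=0$;
\item[(b)] $b_0'=\min(b_0,m_0)$ and $r=b_0-m_0$;
\item[(c)] $r=m_0$.
\end{enumerate}
Let $R$ be $\{0\}$, $\R$ or $\R_+$, according to the case. Every step is an invertible PL change of coordinates. Hence $f\mapsto(f',r)$ is a PL homeomorphism $E\to E'\times R$, and it preserves the origin. We claim that the support of $f$ is a chain if and only if that of $f'$ is. The homeomorphism then takes $C((u,v))$ onto $C((u^-,v^-))\times R$, and (T2) completes the proof.

Since \eqref{eq:move} preserves $a+b$, the two supports meet the same blocks. By $(*)$, we may assume that these blocks form a chain. Let $B_i<B_j$ be a consecutive crossing pair in it. A block of weight zero does not change $m$, so $m_i=m_{j-1}$. By \eqref{eq:move} and \eqref{eq:inverse},
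\[
b_i'=\min(b_i,m_i)\qquad\text{and}\qquad a_j=\min(a_j',m_{j-1}).
\]
The first equation also holds for $i=0$, because $b_0=\infty$ in case (a) and $B_0$ is in no crossing pair in case (c). The second also holds for $j=n+1$, because $a'_{n+1}=\infty$. Consequently,
\[
\min(b_i,a_j)=\min(b_i,m_i,a_j')=\min(b_i',a_j').
\]
So the support of $f$ contains both $B_i^+$ and $B_j^-$ if and only if that of $f'$ does. The claim follows from $(*)$.
\end{proof}
\end{proposition}

\section{The Bruhat order on twisted identities}\label{se:bruhat}

{\em Throughout this section, $\theta$ has the NOF property.} We want to show that the double cosets induce a lifting partition of $\Br(\iot)$. The hypothesis enters through the first lemma, whose proof is the usual reduction for the fixed subgroup of $\theta$; compare Steinberg \cite{steinberg}.

\begin{lemma}\label{le:reflection}
If a reflection $t$ is fixed by $\theta$, then $gtg^{-1}\in S$ for some $\theta$-fixed $g\in W$.
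\begin{proof}
Let $\gamma$ be the positive root of $t$. Choose a $\theta$-fixed $h\in W$ of minimal length such that $h\gamma$ is negative; this is possible since $t\gamma=-\gamma$. If $s$ is a left descent of $h$, then so is $\theta(s)$. Put $J=\{s,\theta(s)\}$. By (C3), $g=w_Jh$ is $\theta$-fixed and shorter than $h$. Hence $g\gamma$ is a positive root which $w_J$ makes negative. Thus $gtg^{-1}$ is a $\theta$-fixed reflection in $W_J$.

Being $\theta$-fixed and nontrivial, this element has all of $J$ as left descents, so it equals $w_J$. If $s\neq\theta(s)$, then $\ell(w_J)$ is the order of $s\theta(s)$, which is even. This is impossible for a reflection. Therefore $J=\{s\}$ and $gtg^{-1}=s$.
\end{proof}
\end{lemma}

The second lemma takes over the work of \cite[Lemmas 4.5 and 4.11]{H3}.

\begin{lemma}\label{le:key}
Suppose $v\in\iot$ and $z\in\twist$ satisfy $v<z$ and $\ell(z)=\ell(v)+1$. If $y\in\iot$ and $y\leq z$, then $y\leq v$.
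\begin{proof}
Write $z=vt$ with $t$ a reflection. We first show that $\Theta z$ negates no roots other than those of $t$. Let $v=\theta(w^{-1})w$. Since $\Theta v$, $t$ and $\Theta vt$ all square to the identity, $t$ commutes with $\Theta v=w^{-1}\Theta w$. That is, $r=wtw^{-1}$ is fixed by $\theta$. Multiplying $w$ on the left by a $\theta$-fixed element does not change $v$, so Lemma \ref{le:reflection} allows us to assume $r\in S$. Now $\Theta z=w^{-1}(\Theta r)w$, and $\alpha_r$ is the only positive root which $\Theta r$ makes negative. Hence $\Theta z$ can negate only $\pm w^{-1}\alpha_r$, the roots of $t$.

We now use induction on $\ell(v)$. If $\ell(v)=0$, then $y=v$ because $\ell(y)$ is even. Otherwise, $v$ and $z$ have a common descent. To see this, take any descent $s'$ of $z$. If it is not a descent of $v$, then $v\leq zs'$ by (C2), and comparing lengths gives $z=vs'$. Then $z=\theta(z^{-1})=\theta(s')v$, so every descent of $v$ is a descent of $z$.

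Form the double cosets for a common descent $s$. We have $s\neq t$, since $vs<v<vt$. So $\Theta z$ does not negate $\alpha_s$. By \eqref{eq:negate} and Lemma \ref{le:cosets}, both $z$ and $v$ are tops of diamonds. Hence $\lo{v}<\lo{z}$, and their lengths differ by one. Moreover $\lo{v},\lo{y}\in\iot$, $\lo{z}\in\twist$ and $\lo{y}\leq\lo{z}$. By induction, $\lo{y}\leq\lo{v}$. Passing to the tops of the double cosets, we obtain $y\leq\hi{y}\leq\hi{v}=v$.
\end{proof}
\end{lemma}

In the language of matchings, the next statement appears in \cite[Theorem 4.5]{H2} for $\twist$, and in \cite[Theorem 4.3]{AH} and \cite[Section 7]{AHH} for $\iot$.

\begin{corollary}\label{co:lifting}
For every $s\in S$, the double cosets of Section \ref{se:cosets} induce lifting partitions of $\Br(\twist)$ and of $\Br(\iot)$. In both, $x^-=\lo{x}$. In $\Br(\twist)$, all blocks have two elements.
\begin{proof}
Everything follows from Lemma \ref{le:cosets} and the monotonicity of $\lo{\cdot}$ and $\hi{\cdot}$, except that $x\mapsto x^+$ is order-preserving on $\iot$. Let $x\leq v$ in $\iot$. Then $x^+\leq\hi{x}\leq\hi{v}$, and we are done if $v^+=\hi{v}$. Otherwise $v^+=v$ and $\hi{v}=vs\in\twist$, so Lemma \ref{le:key} gives $x^+\leq v$.
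\end{proof}
\end{corollary}

\begin{theorem}\label{th:main}
Let $u<v$ in $\Br(\iot)$, and put $d=\rho(v)-\rho(u)-2$. If $[u,v]$ is full, then $(u,v)$ is a PL $d$-sphere. If not, then $(u,v)$ is a PL $d$-ball, and in particular $\Z$-acyclic.
\begin{proof}
Let $(u,v)_{\mathfrak I}$ denote the open interval in $\Br(\twist)$. We show by induction on $\ell(v)$ that $(u,v)_{\mathfrak I}$ is a PL $d$-sphere, and that $(u,v)$ is a PL $d$-sphere or $d$-ball.

Choose a descent $s$ of $v$ and consider the partitions of Corollary \ref{co:lifting}. The elements $u^-$ and $v^-$ are the same for both partitions. They lie in $\iot$, and $\rho(v^-)=\rho(v)-1$. If $u$ and $v$ are in the same block, then $u=v^-$ and $d=-1$. Both open intervals are then empty, since $u\leq x\leq v$ forces $x^-=u$.

Otherwise $u^-<v^-$, and the induction hypothesis applies to this pair. If $u^-<u$, it provides dimension $d$, and case (a) of Proposition \ref{pr:homeo} applies in both posets. If $u^-=u$, it provides dimension $d-1$. Case (b) then applies in $\Br(\twist)$, and case (b) or (c) in $\Br(\iot)$. By (T1), the induction is complete.

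If $[u,v]$ is full, then $(u,v)$ equals the sphere $(u,v)_{\mathfrak I}$. If not, its order complex is a proper subcomplex of that sphere. By (T3) it is not a $d$-sphere, so it is a PL $d$-ball.
\end{proof}
\end{theorem}

\begin{corollary}\label{co:graded}
The poset $\Br(\iot)$ is graded with rank function $\rho$.
\begin{proof}
The identity element is the minimum, and $\rho$ vanishes there. If $v$ covers $u$, then $(u,v)$ is empty, so it has dimension $-1$. Theorem \ref{th:main} gives $\rho(v)=\rho(u)+1$.
\end{proof}
\end{corollary}

\section{Further comments}\label{se:comments}

\subsection{The NOF property}
The hypothesis on $\theta$ was used once, at the end of the proof of Lemma \ref{le:reflection}. It cannot be omitted, since Hultman \cite[Example 4.7]{H3} found an automorphism of $\widetilde{A}_2$ for which $\Br(\iot)$ is not graded.

\subsection{Pircons}
A {\em pircon} is a poset in which the principal order ideal of each non-minimal element $v$ is finite and has a special partial matching. By \cite[Lemma 5.2]{AHH}, the orbits of such a matching form a lifting partition of that ideal, with $v^-<v$. Proposition \ref{pr:homeo}, (T1) and induction on the size of the ideal therefore also reprove \cite[Theorem 6.4]{AHH}: all open intervals of a pircon are PL balls or spheres.

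\end{document}
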